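\documentclass[11pt,draftcls]{IEEEtran}
\onecolumn
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\cov}{\mathbf{cov}}
\newcommand{\mmse}{\mathbf{mmse}}
\newcommand{\LQR}{\mathtt{LQR}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{The Capacity of LQG Control Systems:\\ A Direct Proof of the Convex Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The controller of a linear quadratic Gaussian (LQG) system can use its inputs to send a message to anyone who observes the outputs. Rips and Sabag bounded the rate of such communication, under a budget on the control cost, by a finite-dimensional convex program. Their proof finds the structure of an optimal policy, computes the decoder's Kalman filter for it, optimizes a feedback gain, and relaxes the resulting Riccati recursion. We give a short proof of the same bound that uses none of these steps. We show that for an arbitrary code, linear or not, the covariances of the decoder's prediction errors already satisfy the constraints in time-varying form. In particular, the Riccati matrix inequality says only that one more observation cannot increase a mean-square error. The proof is self-contained and covers general vector systems, stable or unstable.
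\end{abstract}

\section{Introduction}
A controller that is allowed to spend more than the minimal control cost can use the surplus to signal. It varies its actions according to a message, and an observer recovers the message from the response of the plant. The largest rate at which this can be done reliably is the capacity of the control system.

For linear Gaussian plants with quadratic cost, the main theorem of Rips and Sabag \cite[Th.~1]{RS} bounds this capacity by a determinant maximization subject to linear matrix inequalities (LMIs). This paper gives a simpler proof of their theorem.

\subsection{The setup}
We use the model and notation of \cite{RS}. The state $\vs_i\in\mathbb{R}^k$, input $\vx_i\in\mathbb{R}^m$ and output $\vy_i\in\mathbb{R}^\ell$ obey
\begin{align}\label{eq:system}
\vs_{i+1}&=F\vs_i+G\vx_i+\vw_i\nonumber\\
\vy_i&=H\vs_i+J\vx_i+\vv_i.
\end{align}
The pairs $(\vw_i,\vv_i)$ are i.i.d.\ zero-mean Gaussian with $\cov(\vw_i)=W$, $\cov(\vv_i)=V$ and $\E[\vw_i\vv_i^T]=L$. They are independent of $\vs_1\sim\mathcal N(0,\Sigma_1)$.

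A code of horizon $n$ and rate $r$ carries a message $\vM$ that is uniform over $\lceil 2^{nr}\rceil$ values and independent of the initial state and the noise. The controller-encoder computes $\vx_i$ from $(\vM,\vy^{i-1})$, and the observer-decoder estimates $\vM$ from $\vy^n$. Given weights $Q\succeq0$ and $R\succ0$, the cost of the code is
\begin{align}\label{eq:cost}
\mathcal J_n=\frac1n\E\left[\vs_{n+1}^TQ\vs_{n+1}+\sum_{i=1}^n\left(\vs_i^TQ\vs_i+\vx_i^TR\vx_i\right)\right].
\end{align}
The rate $r$ is \emph{achievable} with budget $p$ if some sequence of rate-$r$ codes has $\mathcal J_n\le p$ and error probability tending to zero. The capacity $C_{\mathtt{LQG}}(p)$ is the supremum of these rates.

\subsection{Approach and Related Work}
We do not look for an optimal policy. We take a given code and build from its second moments a feasible point of the convex program whose objective is at least the rate.

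\textbf{Gaussian feedback capacity:}
When $Q=0$ the budget is a power constraint. Cover and Pombra \cite{CP} obtained a multi-letter formula for channels with colored noise, and our use of Fano's inequality and maximum entropy goes back to their converse. State-space formulations were developed in \cite{YKT,Kim}, and Gattami \cite{Gattami} introduced LMIs into the problem. Sabag, Kostina and Hassibi treated vector channels in \cite{SKH} and the model \eqref{eq:system} in \cite{SKH22}. We borrow from \cite{SKH}, as does \cite{RS}, the last step of the argument: average the matrices over time, apply Jensen's inequality and take a limit point.

\textbf{Communication under a control cost:}
The case of an observed state was studied in \cite{CKL,PT}, and related observation patterns in \cite{CG}. For noisy measurements, the structure of optimal policies appears in \cite{CL}. Rips and Sabag \cite{RS} derived the computable upper bound and proved it tight for nondegenerate scalar systems. Jahangiri and Talebi \cite{JT} then proved achievability for vector systems when the budget exceeds the minimal cost, taking the converse from \cite{RS}. We know of no other proof of that converse. The block form of the program used below appears in \cite{JT} and, for colored noise, in \cite{FS}.

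\textbf{Second moments as decision variables:}
Linear quadratic control can be posed as a semidefinite program in the joint second moment of the state and the input; see, e.g., \cite{GattamiLQ}. In sequential rate-distortion theory and rate-limited control, the variables are error covariances, constrained so that a measurement does not increase them \cite{TKPM,TEM}. We apply these two ideas to the errors made by the decoder of an arbitrary code.

\subsection{Contribution}
The derivation in \cite{RS} rests on four lemmas. The first reduces the problem to Gaussian policies, and then to a particular linear family. The second computes a Kalman filter at the decoder for this family. The third optimizes one of the gains of the policy. The fourth changes variables to remove pseudo-inverses and rational terms, and relaxes the decoder's Riccati recursion to an LMI through a Schur complement.

We replace all four by Lemma~\ref{lem:code}, which consists of three inequalities valid for every code. They follow, respectively, from monotonicity of the mean-square error, maximum entropy, and completion of squares. Of the decoder's estimator we use only that it is a conditional expectation.

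The proof also includes three points that \cite{RS} treats briefly: the transient of the encoder's filter, the transient of the control gains near the end of the horizon, and compactness of the feasible set. Achievability is not considered here.

\subsection{Paper Structure}
Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:main} states the bound, and Section~\ref{sec:example} gives an example that motivates the way we average. Section~\ref{sec:derivation} deduces the bound from two lemmas, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and defines the filtering and control constants that enter the bound.

\subsection{Notation}
Bold letters are random, $\vy^i=(\vy_1,\dots,\vy_i)$, $\|\cdot\|$ is the spectral norm, $\rho(\cdot)$ is the spectral radius, and logarithms are in base $2$. For a square-integrable vector $\va$, the minimum mean-square error (MMSE) matrix given $\vb$ is the deterministic matrix
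\begin{align*}
\mmse(\va|\vb)\triangleq\cov\left(\va-\E[\va|\vb]\right).
\end{align*}
Conditional expectation is an orthogonal projection, so
\begin{align}\label{eq:mono}
\mmse(\va|\vb,\vb')\preceq\mmse(\va|\vb)\preceq\E[\va\va^T].
\end{align}
It is also linear, so for a matrix $A$ and a vector $\mathbf u$ independent of $(\va,\vb)$,
\begin{align}\label{eq:linear}
\mmse(A\va+\mathbf u|\vb)=A\,\mmse(\va|\vb)A^T+\cov(\mathbf u).
\end{align}
Neither property requires Gaussianity.

\subsection{Reduction via Kalman Filter}
The encoder can run a Kalman filter. Starting from $\hat\vs_1=0$, its estimate $\hat\vs_i$ and innovation $\ve_i$ are defined by
\begin{align}\label{eq:innov}
\hat\vs_{i+1}&=F\hat\vs_i+G\vx_i+K_{p,i}\ve_i\nonumber\\
\vy_i&=H\hat\vs_i+J\vx_i+\ve_i,
\end{align}
where $\Psi_i=H\Sigma_iH^T+V$, $K_{p,i}=(F\Sigma_iH^T+L)\Psi_i^{-1}$ and
\begin{align}\label{eq:filter_rec}
\Sigma_{i+1}=F\Sigma_iF^T+W-K_{p,i}\Psi_iK_{p,i}^T.
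\end{align}
Put $\tilde\vs_i=\vs_i-\hat\vs_i$. Subtracting \eqref{eq:innov} from \eqref{eq:system} gives $\ve_i=H\tilde\vs_i+\vv_i$ and $\tilde\vs_{i+1}=F\tilde\vs_i+\vw_i-K_{p,i}\ve_i$. The input has cancelled, so for every code these are the innovation and the error of the ordinary Kalman filter with zero input. Hence $\tilde\vs_i\sim\mathcal N(0,\Sigma_i)$, $\ve_i\sim\mathcal N(0,\Psi_i)$, and the pair $(\tilde\vs_i,\ve_i)$ is independent of $\ve^{i-1}$ \cite[Ch.~9]{KSH}. The message is independent of all these variables, and by \eqref{eq:innov} the tuple $(\vy^{i-1},\vx^i,\hat\vs_i)$ is a function of $(\vM,\ve^{i-1})$. Therefore
\begin{align}\label{eq:indep}
(\tilde\vs_i,\ve_i)\ \text{ is independent of }\ (\vM,\vy^{i-1},\vx^i,\hat\vs_i).
\end{align}

\subsection{LQG optimal control}
The recursion of the linear quadratic regulator (LQR) runs backward from $E_{n+1}=Q$:
\begin{align}\label{eq:control_rec}
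E_i=F^TE_{i+1}F+Q-K_{\LQR,i}^T\Psi_{\LQR,i}K_{\LQR,i},
\end{align}
where $\Psi_{\LQR,i}=R+G^TE_{i+1}G$ and $K_{\LQR,i}=\Psi_{\LQR,i}^{-1}G^TE_{i+1}F$. These matrices depend only on $n-i$, and $E_i\succeq0$. Define
\begin{align*}
\Lambda_i\triangleq\begin{pmatrix}I&K_{\LQR,i}\end{pmatrix}^T\Psi_{\LQR,i}\begin{pmatrix}I&K_{\LQR,i}\end{pmatrix}\succeq0.
\end{align*}
A comparison of blocks with \eqref{eq:control_recursion_dummy_guard} gives the classical completion of squares \cite[Ch.~8]{Astrom}, where
\begin{align}\label{eq:control_recursion_dummy_guard}
\Lambda_i=\begin{pmatrix}R+G^TE_{i+1}G&G^TE_{i+1}F\\F^TE_{i+1}G&F^TE_{i+1}F+Q-E_i\end{pmatrix}
\end{align}
follows from \eqref{eq:control_rec}; that is,
\begin{align}\label{eq:square}
\Lambda_i=\diag(R,\,Q-E_i)+\begin{pmatrix}G&F\end{pmatrix}^TE_{i+1}\begin{pmatrix}G&F\end{pmatrix}.
\end{align}

The following assumption is implied by the regularity conditions of \cite{RS}; see Appendix~\ref{app:reg}.
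\begin{assumption}\label{ass}
(i) There is a matrix $D$ with $\rho(F-DH)<1$, that is, $(F,H)$ is detectable. (ii) $\Sigma_i$ converges as $i\to\infty$, and the matrices $\Psi_i$ and their limit are positive definite. (iii) $E_i$ converges as $n-i\to\infty$.
\end{assumption}
We denote the limits by dropping the time index, as in $(\Sigma,K_p,\Psi)$ and $(E,K_\LQR,\Psi_\LQR,\Lambda)$. The minimal long-run cost of LQG control is
\begin{align*}
\mathcal J^*\triangleq\Tr(K_p\Psi K_p^TE)+\Tr(\Sigma Q).
\end{align*}

\section{Main Result}\label{sec:main}
We state the bound, and then explain what its variables mean for an arbitrary code.

\begin{theorem}[Upper bound of Rips and Sabag]\label{th:main}
Under Assumption~\ref{ass}, for every $p\ge\mathcal J^*$,
\begin{align}\label{eq:main}
C_{\mathtt{LQG}}(p)\le\ &\max_{\Pi,\Gamma,\hat\Sigma}\ \frac12\log\frac{\det\Psi_Y}{\det\Psi}\\
\text{s.t.}\quad&\Tr(\hat\Sigma K_\LQR^T\Psi_\LQR K_\LQR)+\Tr(\Pi\Psi_\LQR)+2\Tr(\Gamma K_\LQR^T\Psi_\LQR)+\mathcal J^*\le p\nonumber\\
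&\begin{pmatrix}\Pi&\Gamma\\\Gamma^T&\hat\Sigma\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}\Omega&K_Y\Psi_Y\\\Psi_YK_Y^T&\Psi_Y\end{pmatrix}\succeq0,\nonumber
\end{align}
where $\Pi\in\mathbb R^{m\times m}$, $\Gamma\in\mathbb R^{m\times k}$, $\hat\Sigma\in\mathbb R^{k\times k}$ and
\begin{align*}
\Omega&=F\hat\Sigma F^T+F\Gamma^TG^T+G\Gamma F^T+G\Pi G^T+K_p\Psi K_p^T-\hat\Sigma\\
\Psi_Y&=J\Pi J^T+H\hat\Sigma H^T+H\Gamma^TJ^T+J\Gamma H^T+\Psi\\
K_Y\Psi_Y&=F\Gamma^TJ^T+F\hat\Sigma H^T+G\Pi J^T+G\Gamma H^T+K_p\Psi.
\end{align*}
For $p<\mathcal J^*$, the program is infeasible and no rate is achievable.
\end{theorem}
The two products $F\Gamma^T$ are printed as $F\Gamma$ in \cite[Th.~1]{RS}. The dimensions require the transpose.

\subsection{The decision variables and LMIs}
Collect the variables and constants into
\begin{align*}
P=\begin{pmatrix}\Pi&\Gamma\\\Gamma^T&\hat\Sigma\end{pmatrix},\quad
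A=\begin{pmatrix}G&F\\J&H\end{pmatrix},\quad
B=\begin{pmatrix}J&H\end{pmatrix},\quad
Z=\begin{pmatrix}K_p\\I\end{pmatrix}\Psi\begin{pmatrix}K_p\\I\end{pmatrix}^T,
\end{align*}
and define the linear map $\mathcal L(P)\triangleq APA^T-\diag(\hat\Sigma,0)$. Multiplying out the blocks shows that the program in \eqref{eq:main} is
\begin{align}\label{eq:block}
\max_{P\succeq0}\ \frac12\log\frac{\det(BPB^T+\Psi)}{\det\Psi}
\qquad\text{s.t.}\quad\Tr(\Lambda P)+\mathcal J^*\le p,\quad\mathcal L(P)+Z\succeq0.
\end{align}

Now take any code of finite cost. Since $R\succ0$, its inputs are square integrable, and hence so are all the other signals. Define
\begin{align}\label{eq:Pi}
\vz_i\triangleq\begin{pmatrix}\vx_i\\\hat\vs_i\end{pmatrix},\qquad
P_i\triangleq\mmse(\vz_i|\vy^{i-1}),\qquad
\hat\Sigma_i\triangleq\mmse(\hat\vs_i|\vy^{i-1}).
\end{align}
Thus $P_i$ is the covariance of the part of the input and of the encoder's estimate that the decoder cannot predict. Its lower-right block is $\hat\Sigma_i$, and $\hat\Sigma_1=0$. Our feasible point of \eqref{eq:block} will be a limit of time averages of the $P_i$.

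\subsection{A special case}
Assumption~\ref{ass} does not ask that the limits $\Sigma$ and $E$ be stabilizing. It therefore allows $Q=0$ even when $F$ is unstable. In that case $E=0$ and the cost constraint reads $\Tr(\Pi R)\le p$, so the proof below also gives the feedback capacity converse of \cite{SKH22}.

\section{Example}\label{sec:example}
The average of the $P_i$ over the whole horizon need not be feasible, even in the limit. Take a scalar system with $F=1/2$ and $G=Q=R=1$, for which $E=(1+\sqrt{65})/8>1$. Apply the LQG controller $\vx_i=-K_{\LQR,i}\hat\vs_i$, and add $\pm\sqrt n$ to the last input according to a uniform message bit. Then $P_i=0$ for $i<n$ and $P_n=\diag(n,0)$, so the average is $\diag(1,0)$.

By \eqref{eq:cost_identity} below, the cost of this code tends to $\mathcal J^*+2$. The program charges the point $\diag(1,0)$ the larger amount $\mathcal J^*+1+E$. The last inputs are cheap because part of their effect falls beyond the horizon. We will therefore leave the last $\lceil\sqrt n\rceil$ times out of the average, and check that they carry negligible information.

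\section{Derivation of the Main Result}\label{sec:derivation}
We use two lemmas. The first gives time-varying versions of the LMI, the objective and the cost constraint in \eqref{eq:block}. Let $Z_i$ be defined as $Z$, with $(K_{p,i},\Psi_i)$ in place of $(K_p,\Psi)$.

\begin{lemma}[Inequalities for an arbitrary code]\label{lem:code}
Every code of horizon $n$ and finite cost satisfies
\begin{align}
AP_iA^T+Z_i&\succeq\diag(\hat\Sigma_{i+1},0),\qquad i=1,\dots,n,\label{eq:lem_lmi}\\
I(\vM;\vy^n)&\le\frac12\sum_{i=1}^n\log\frac{\det(BP_iB^T+\Psi_i)}{\det\Psi_i},\label{eq:lem_rate}\\
\mathcal J_n&\ge\mathcal J_n^*+\frac1n\sum_{i=1}^n\Tr(\Lambda_iP_i),\label{eq:lem_cost}
\end{align}
where $\mathcal J_n^*$ does not depend on the code and tends to $\mathcal J^*$.
\end{lemma}

The second lemma says that, for a detectable system, bounded input power forces bounded prediction errors.

\begin{lemma}[Boundedness]\label{lem:bounded}
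For every constant $c$, the set of $P\succeq0$ with $\Tr(\Pi R)\le p$ and $\mathcal L(P)\succeq-cI$ is bounded.
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}
\begin{proof}
Let $r$ be achievable with budget $p$, and fix codes that achieve it. We construct a feasible point of \eqref{eq:block} whose objective is at least $r$. The dependence of $P_i$ on $n$ is suppressed, and a bar denotes a time average, as in $\overline P_t=\frac1t\sum_{i=1}^tP_i$.

\underline{The LMIs:}
Averaging \eqref{eq:lem_lmi} over $i\le t$ and using $\hat\Sigma_1=0$ gives
\begin{align}\label{eq:avg}
\mathcal L(\overline P_t)+\overline Z_t\succeq\frac1t\diag(\hat\Sigma_{t+1},0)\succeq0,\qquad t=1,\dots,n.
\end{align}
The matrices $\overline Z_n$ converge to $Z$, so they are bounded. By \eqref{eq:mono}, the upper-left block of $\overline P_n$ satisfies $\Tr(\overline\Pi_nR)\le\frac1n\sum_{i=1}^n\E[\vx_i^TR\vx_i]\le p$. Lemma~\ref{lem:bounded} thus applies to $\overline P_n$, and yields a constant $\kappa$, independent of $n$, with
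\begin{align}\label{eq:energy}
\sum_{i=1}^n\Tr(P_i)\le\kappa n.
\end{align}
Set $N=n-\lceil\sqrt n\rceil$. By \eqref{eq:energy}, $\overline P_N$ converges along a subsequence of horizons to some $P\succeq0$. All limits below are taken along this subsequence. Taking $t=N$ in \eqref{eq:avg} gives $\mathcal L(P)+Z\succeq0$.

\underline{The cost:}
Since $n-N\to\infty$, we have $\delta_n\triangleq\max_{i\le N}\|\Lambda_i-\Lambda\|\to0$. Dropping the nonnegative terms with $i>N$ from \eqref{eq:lem_cost} and using \eqref{eq:energy}, we get
\begin{align*}
p\ge\mathcal J_n^*+\frac Nn\Tr(\Lambda\overline P_N)-\kappa\delta_n\ \longrightarrow\ \mathcal J^*+\Tr(\Lambda P).
\end{align*}
Hence $P$ is feasible.

\underline{The rate:}
By \eqref{eq:energy}, $P_i\preceq\kappa nI$ for every $i$, so each of the last $\lceil\sqrt n\rceil$ terms in \eqref{eq:lem_rate} is $O(\log n)$, uniformly in $i$. Applying the concavity of $\log\det$ to the first $N$ terms gives
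\begin{align*}
I(\vM;\vy^n)\le\frac N2\log\det\left(B\overline P_NB^T+\overline\Psi_N\right)-\frac12\sum_{i=1}^N\log\det\Psi_i+O(\sqrt n\log n).
\end{align*}
By Fano's inequality, the left side is at least $nr-o(n)$. Dividing by $n$ and using $\Psi_i\to\Psi\succ0$, we obtain
\begin{align*}
r\le\frac12\log\frac{\det(BPB^T+\Psi)}{\det\Psi}.
\end{align*}

\underline{The maximum:}
The program is feasible exactly when $p\ge\mathcal J^*$, because $\Lambda\succeq0$ and the zero matrix satisfies both LMIs. At any feasible point $\Omega\succeq0$, so the limit of \eqref{eq:square} gives
\begin{align*}
p\ge\Tr(\Lambda P)+\mathcal J^*=\Tr(\Pi R)+\Tr\big((\hat\Sigma+\Sigma)Q\big)+\Tr(\Omega E)\ge\Tr(\Pi R).
\end{align*}
The feasible set is therefore bounded by Lemma~\ref{lem:bounded}. It is also closed, so the maximum is attained.
\end{proof}

\begin{remark}
Randomized encoders are covered by including their private randomness in $\vM$ in \eqref{eq:indep} and Lemma~\ref{lem:code}. By \eqref{eq:indep}, $I(\vM;\vy^n)$ equals the directed information $I(\vx^n\to\vy^n)$, since both equal $h(\vy^n)-\sum_ih(\ve_i)$. The same proof thus bounds the limit superior of the $n$-letter optimization from which \cite{RS} starts.
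\end{remark}

\section{Proof of Technical Lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:code}]
In block form, \eqref{eq:innov} reads
\begin{align*}
\begin{pmatrix}\hat\vs_{i+1}\\\vy_i\end{pmatrix}=A\vz_i+\begin{pmatrix}K_{p,i}\\I\end{pmatrix}\ve_i.
\end{align*}
Compare the decoder's error in estimating this vector before and after it sees $\vy_i$:
\begin{align}\label{eq:key}
AP_iA^T+Z_i
\stackrel{(a)}=\mmse\left(\begin{pmatrix}\hat\vs_{i+1}\\\vy_i\end{pmatrix}\middle|\,\vy^{i-1}\right)
\stackrel{(b)}\succeq\mmse\left(\begin{pmatrix}\hat\vs_{i+1}\\\vy_i\end{pmatrix}\middle|\,\vy^{i}\right)
=\begin{pmatrix}\hat\Sigma_{i+1}&0\\0&0\end{pmatrix},
\end{align}
where $(a)$ uses \eqref{eq:linear} and \eqref{eq:indep}, and $(b)$ uses \eqref{eq:mono}. This is \eqref{eq:lem_lmi}.

The lower-right block of $(a)$ says that $\mmse(\vy_i|\vy^{i-1})=BP_iB^T+\Psi_i$. Consequently,
\begin{align*}
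I(\vM;\vy_i|\vy^{i-1})&\stackrel{(c)}=h(\vy_i|\vy^{i-1})-h(\ve_i)\\
&\le h\left(\vy_i-\E[\vy_i|\vy^{i-1}]\right)-h(\ve_i)\\
&\stackrel{(d)}\le\frac12\log\frac{\det(BP_iB^T+\Psi_i)}{\det\Psi_i}.
\end{align*}
Step $(c)$ holds because $\vy_i=B\vz_i+\ve_i$, where $\vz_i$ is a function of $(\vM,\vy^{i-1})$ and $\ve_i$ is independent of this pair. Step $(d)$ holds because the Gaussian law has the largest entropy for a given covariance. Summing over $i$ proves \eqref{eq:lem_rate}.

Finally, we have $\hat\vs_{i+1}=\begin{pmatrix}G&F\end{pmatrix}\vz_i+K_{p,i}\ve_i$, so \eqref{eq:square} and \eqref{eq:indep} give
\begin{align*}
\E[\vz_i^T\Lambda_i\vz_i]&=\E[\vx_i^TR\vx_i+\hat\vs_i^TQ\hat\vs_i]-\Tr(K_{p,i}\Psi_iK_{p,i}^TE_{i+1})\\
&\quad+\E[\hat\vs_{i+1}^TE_{i+1}\hat\vs_{i+1}]-\E[\hat\vs_i^TE_i\hat\vs_i].
\end{align*}
When we sum over $i$, the second line telescopes to $\E[\hat\vs_{n+1}^TQ\hat\vs_{n+1}]$. Also, $\E[\vs_i^TQ\vs_i]=\E[\hat\vs_i^TQ\hat\vs_i]+\Tr(\Sigma_iQ)$ for $i\le n+1$, since $\tilde\vs_i$ is independent of $\hat\vs_i$. Hence
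\begin{align}\label{eq:cost_identity}
\mathcal J_n=\mathcal J_n^*+\frac1n\sum_{i=1}^n\E[\vz_i^T\Lambda_i\vz_i],
\end{align}
where
\begin{align*}
\mathcal J_n^*\triangleq\frac1n\sum_{i=1}^n\Tr(K_{p,i}\Psi_iK_{p,i}^TE_{i+1})+\frac1n\sum_{i=1}^{n+1}\Tr(\Sigma_iQ).
\end{align*}
Now \eqref{eq:lem_cost} follows from $\Lambda_i\succeq0$ and $\E[\vz_i\vz_i^T]\succeq P_i$. The summands of $\mathcal J_n^*$ are uniformly bounded, and they approach their steady-state values when both $i$ and $n-i$ are large. Thus $\mathcal J_n^*\to\mathcal J^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounded}]
Suppose that the set contains a sequence whose traces tend to infinity. Divide each element by its trace and take a limit point. This gives $P\succeq0$ with $\Tr(P)=1$, $\Tr(\Pi R)=0$ and $\mathcal L(P)\succeq0$. Since $R\succ0$ we have $\Pi=0$, and then $P\succeq0$ forces $\Gamma=0$. Multiplying $\mathcal L(P)\succeq0$ by $\begin{pmatrix}I&-D\end{pmatrix}$ on the left and by its transpose on the right gives
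\begin{align*}
\hat\Sigma\preceq(F-DH)\hat\Sigma(F-DH)^T.
\end{align*}
Because $\rho(F-DH)<1$, iterating this inequality gives $\hat\Sigma=0$. Then $P=0$, which contradicts $\Tr(P)=1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The upper bound of Rips and Sabag can be proved without any knowledge of optimal policies. Its decision variable is the average covariance of what the decoder cannot predict, and its Riccati LMI is the comparison \eqref{eq:key} of two MMSE matrices. Linear policies and the decoder's Kalman filter remain the tools of the achievability results in \cite{RS,JT}, but the converse does not need them.

\appendices
\section{Regularity conditions}\label{app:reg}
We check that Theorem~\ref{th:main} covers every system treated in \cite{RS}. That paper assumes that the filtering recursion \eqref{eq:filter_rec} converges to the stabilizing solution of its Riccati equation, meaning that $\rho(F-K_pH)<1$. The matrices $\Psi_i$ and $\Psi$ are inverted there, so they are positive definite; this is automatic when $V\succ0$. These conditions give part (ii) of Assumption~\ref{ass}, and part (i) with $D=K_p$. The paper also assumes conditions under which the control recursion \eqref{eq:control_rec} converges to its stabilizing solution, which gives part (iii). Our limiting constants are then exactly those of \cite[Th.~1]{RS}.

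\end{document}
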